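\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gr}[1]{\langle #1\rangle}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\hp}{\hat\pi}
\newcommand{\cu}{\smile_1}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Secondary algebras of ring spectra]{Secondary algebras of ring spectra from relative homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baues and Muro associate to a connective ring spectrum $R$, functorially, a quadratic pair algebra whose homology is $\pi_*R$ and whose Massey products are the Toda brackets. We give a short proof of this theorem. The algebra is a quotient of a Whitehead crossed module, and its product is composition of maps. The same construction yields the versions of the theorem for module spectra and for commutative ring spectra.
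\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A Toda bracket in a ring spectrum $R$ is made of null-homotopies, which the ring $\pi_*R$ has forgotten. Baues and Muro \cite{BM} showed that maps and null-homotopies fit into one algebraic object, a \emph{quadratic pair algebra} $\pi_{*,*}R$. Their main theorem, Theorem \ref{main} below, says that this object is functorial in $R$ and recovers the ring $\pi_*R$, its Toda brackets, and the action of the Hopf map.

Their proof, which is the only one we know of, rests on three earlier papers. Secondary homotopy groups of spaces are defined in \cite{BM1} by means of Hopf invariants of tracks. They receive an action of the symmetric track groups in \cite{BM2}, and a smash product in \cite{BM3}, based on the tensor product of square groups \cite{BJP1}. Finally this product is stabilized in \cite[Section 15]{BM}. That step needs an equivariance theorem and a computation in a Clifford algebra, even when $R$ is only associative.

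We prove the main theorem without any of these tools. We suspend $R$ once and take the relative homotopy group $\pi_2$ of a map from a wedge of circles. Three observations then suffice.

First, a word in the points of $R$ is a loop in $\Sigma R$, and therefore a self-map of the right $R$-module $\Sigma R$. The product can thus be defined as composition, so that associativity and one distributive law are automatic. Second, a relative homotopy class in a wedge of spectra is determined by its boundary and its projections to the summands (Lemma \ref{detect}). This one fact produces the quadratic structure, the reduction to nilpotency class $2$, and the other distributive law. Third, the remaining law $\partial s\cdot t=s\cdot\partial t$ compares the two ways around a square. Since $R$ is replaced by an $\Omega$-spectrum, $s$ can be represented in the space $R_1$, so no product has to be stabilized in two variables.

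Several ingredients have a history. The choice of generators is that of \cite{BM}, and level $0$ of the algebra is the quadratic monoid ring of \cite{BJP1}. The crossed module is Whitehead's \cite{W}; it is used for $\pi_{1,*}$ in \cite{BM1}. Our bracket makes it a stable crossed module in the sense of Conduch\'e \cite{C}, and the passage from these to stable quadratic modules is studied by Muro and Tonks \cite[Section 4]{MT}. The idea of determining a track by its restrictions to summands comes from the linearity tracks of Baues \cite[4.2]{B}, see also \cite{BF,G}. In the ungraded case quadratic pair algebras are related to track categories through Mac Lane cohomology in \cite{BJP2}. This gives a model for each cohomology class, but not a functor on ring spectra.

The statements are collected in Sections \ref{s1}--\ref{s3}. The main theorem and its version for modules are proved in Sections \ref{s4}--\ref{s6}. Sections \ref{s3} and \ref{s7} treat commutative ring spectra and are not needed for the rest. We do not revisit the results of \cite{BM} on universal Toda brackets or on algebras over commutative ring spectra. References to \cite{BM} follow the numbering of the arXiv text.

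\section{Ring spectra and Toda brackets}\label{s1}

Spectra are symmetric spectra of compactly generated spaces, with the stable model structure. We put $\Sigma X=S^1\wedge X$ and $\hp_nX=\operatorname{colim}_k\pi_{n+k}X_k$. The homotopy groups $\pi_*X$ are the groups $\hp_*$ of a fibrant replacement. We use the following facts from \cite[Sections 7, 9 and 12]{MMSS}; the last one is needed only in Section \ref{s7}.
\begin{itemize}
\item[(F1)] The map $X\to\Omega\Sigma X$ is a $\hp_*$-isomorphism, and $\hp_*$ takes wedges to direct sums.
\item[(F2)] Ring spectra, and modules over a ring spectrum, form model categories with functorial factorizations, in which the fibrant objects are the $\Omega$-spectra. Extension of scalars along a stable equivalence of ring spectra is a Quillen equivalence.
\item[(F3)] The model category of spectra is monoidal and topological, its trivial fibrations are the levelwise ones, and cofibrant ring spectra are cofibrant as spectra.
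\end{itemize}

The shift of $X$ is given by $(\sh X)_k=X_{1+k}$, and the structure maps of $X$ form a natural map
\begin{equation}\label{j}
j\colon\Sigma X\To\sh X.
\end{equation}
If $X$ is an $\Omega$-spectrum then so is $\sh X$. In that case the adjoint of $j$ is a level equivalence, so $j$ is a $\hp_*$-isomorphism by (F1).

Let $R$ be a fibrant ring spectrum and $N$ a fibrant right $R$-module, for example $N=R$. There are strictly associative and unital pairings
\begin{equation}\label{pairing}
\Omega^pN\wedge\Omega^qR\To\Omega^{p+q}N.
\end{equation}
We identify $\pi_0\Omega^nN_0=\pi_nN$ and $\pi_1\Omega^nN_0=\pi_{1+n}N$, putting the loop coordinate first. Let $a\in\pi_pN$, $b\in\pi_qR$, $c\in\pi_rR$ satisfy $ab=0$ and $bc=0$. Choose points $\bar a\in\Omega^pN_0$, $\bar b\in\Omega^qR_0$, $\bar c\in\Omega^rR_0$ representing them, and paths $\beta$, $\gamma$ from the base point to $\bar a\bar b$, $\bar b\bar c$. The \emph{Toda bracket} $\gr{a,b,c}\subset\pi_{1+p+q+r}N$ consists of the classes of all loops
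\begin{equation}\label{toda}
\bar a\gamma\ \text{ followed by the reverse of }\ \beta\bar c.
\end{equation}
Points and paths in $\Omega^nN_0$ are the same as module maps $\Sigma^nR\to N$ and homotopies between them, so this is the definition by pasting of tracks used in \cite[Section 1]{BM}.

\section{Quadratic pair algebras and the main theorem}\label{s2}

We recall the algebraic notions of \cite[Sections 5--7]{BM}. Groups are written additively and $[x,y]=-x-y+x+y$.

\begin{defn}
A \emph{quadratic pair module} $C$ consists of group homomorphisms $C_{ee}\xrightarrow{P}C_1\xrightarrow{\partial}C_0$, with $C_{ee}$ abelian, and a function $H\colon C_0\to C_{ee}$ with bilinear cross effect $(x|y)=H(x+y)-Hy-Hx$, such that
\[
(\partial Pa|x)=0=(x|\partial Pa),\quad \partial P(x|y)=[x,y],\quad P(\partial s|\partial t)=[s,t],\quad PH\partial P=2P.
\]
Morphisms are triples of homomorphisms commuting with $P$, $\partial$, $H$. We put $T=H\partial P-1$ and $\Delta x=(x|x)-Hx+THx$. The \emph{homology} is $h_0C=\Coker\partial$, $h_1C=\Ker\partial$, and the \emph{$k$-invariant} $h_0C\otimes\Z/2\to h_1C$ is $x\mapsto P(x|x)$.
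\end{defn}

The groups $C_0$, $C_1$ have nilpotency class at most $2$, and both $h_1C$ and the image of $P$ are central.

For a pointed set $E$ let $\gr E$, $\gr E_\nil$, $\Z[E]$ be the free group, the free group of class $2$, and the free abelian group on $E$, with $*=0$. Projections between them are omitted from the notation. All our quadratic pair modules have a \emph{basis} $E$, in the sense that
\[
C_0=\gr E_\nil,\qquad C_{ee}=\Z[E]\otimes\Z[E],\qquad H(E)=0,\qquad (x|y)=y\otimes x.
\]
Such an $H$ exists: $x\mapsto(x,Hx)$ is the homomorphism extending $e\mapsto(e,0)$ to the class $2$ group $\Z[E]\times C_{ee}$ with law $(x,a)+(y,b)=(x+y,a+b+y\otimes x)$. We have $H[x,y]=(x|y)-(y|x)$, so $T(x\otimes y)=-y\otimes x$. It follows that $\Delta$ is the homomorphism with $\Delta e=e\otimes e$ for $e\in E$.

\begin{defn}\label{qpa}
A \emph{product} $C\times C'\to C''$ of quadratic pair modules consists of maps $C_i\times C'_l\to C''_{i+l}$, $i+l\le1$, and $C_{ee}\times C'_{ee}\to C''_{ee}$ with the following properties. Here $x,x',y,y'$ have level $0$, $s,s',t$ have level $1$, and $a,b$ have level $ee$.
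\begin{itemize}
\item[(A1)] All four maps are additive in the right variable, and $a\cdot b$ is bilinear.
\item[(A2)] $(x+x')\cdot y=x\cdot y+x'\cdot y+\partial P((x'|x)\cdot Hy)$,\\
$(s+s')\cdot y=s\cdot y+s'\cdot y+P((\partial s'|\partial s)\cdot Hy)$,\\
$(x+x')\cdot t=x\cdot t+x'\cdot t+P((x'|x)\cdot H\partial t)$.
\item[(A3)] $\partial(x\cdot t)=x\cdot\partial t$, \quad $\partial(s\cdot y)=\partial s\cdot y$,\\
$x\cdot Pb=P((x|x)\cdot b)$, \quad $Pa\cdot y=P(a\cdot\Delta y)$.
\item[(A4)] $H(x\cdot y)=(x|x)\cdot Hy+Hx\cdot\Delta y$, \quad $(x\cdot y|x'\cdot y')=(x|x')\cdot(y|y')$,\\
$H\partial P(a\cdot b)=H\partial Pa\cdot b+a\cdot H\partial Pb-H\partial Pa\cdot H\partial Pb$.
\item[(A5)] $\partial s\cdot t=s\cdot\partial t$.
\end{itemize}
A \emph{quadratic pair algebra} $B$ is a sequence of quadratic pair modules $B_n$, $n\ge0$, with products $B_p\times B_q\to B_{p+q}$ which are associative on all levels. It has a unit $1\in B_{0,0}$ with $H(1)=0$, and $(1|1)$ is a unit on level $ee$. A \emph{right $B$-module} is a sequence $M_n$ with associative and unital products $M_p\times B_q\to M_{p+q}$.
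\end{defn}

\begin{defn}
Let $a\in h_0M$ and $b,c\in h_0B$ satisfy $ab=0$ and $bc=0$, where possibly $M=B$. The \emph{Massey product} $\gr{a,b,c}\subset h_1M$ is the set of elements $-s\cdot\bar c+\bar a\cdot t$, where $\bar a,\bar b,\bar c$ represent $a,b,c$, $\partial s=\bar a\cdot\bar b$ and $\partial t=\bar b\cdot\bar c$.
\end{defn}

For a graded ring $A$ the bimodule $\Sigma^{-1}A$ has $(\Sigma^{-1}A)_n=A_{n+1}$, $n\geq0$, and $a(\Sigma^{-1}b)c=(-1)^{|a|}\Sigma^{-1}(abc)$. We use the same notation for right modules.

\begin{thm}[{\cite[Theorem 6.4]{BM}}]\label{main}
There is a functor $\pi_{*,*}$ from connective ring spectra to quadratic pair algebras, with a natural ring isomorphism $h_0\pi_{*,*}R\cong\pi_*R$ and a natural bimodule isomorphism $h_1\pi_{*,*}R\cong\Sigma^{-1}\pi_*R$. These isomorphisms carry Massey products onto Toda brackets, and the $k$-invariant to multiplication by the stable Hopf map $\eta$.
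\end{thm}

\begin{thm}[{\cite[Theorem 7.4]{BM}}]\label{mod}
For a connective ring spectrum $R$ there is a functor $\pi_{*,*}$ from connective right $R$-modules to right $\pi_{*,*}R$-modules, with natural $\pi_*R$-module isomorphisms $h_0\pi_{*,*}N\cong\pi_*N$ and $h_1\pi_{*,*}N\cong\Sigma^{-1}\pi_*N$. Under them $m\cdot\Sigma^{-1}a=(-1)^{|m|}\Sigma^{-1}(ma)$, Massey products are Toda brackets, and the $k$-invariant is multiplication by $\eta$.
\end{thm}

Both proofs are completed in Section \ref{s6}. They make no use of connectivity.

\section{Cup-one products and commutative ring spectra}\label{s3}

The definitions here are those of \cite[Sections 8 and 9]{BM}, for algebras with a basis in each degree. The \emph{symmetric track group} $\Sym_\Box(n)$ has a central generator $\omega$, generators $\xi_1,\dots,\xi_{n-1}$, and relations
\[
\omega^2=\xi_i^2=(\xi_i\xi_{i+1})^3=1,\qquad \xi_i\xi_l=\omega\xi_l\xi_i\quad(|i-l|>1).
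\]
It maps to $\Sym(n)$ by $\xi\mapsto g_\xi$, where $g_\omega=1$ and $g_{\xi_i}=(i\;\,i+1)$. The homomorphism $\xi\mapsto S^p\wedge\xi$ to $\Sym_\Box(p+n)$ fixes $\omega$ and sends $\xi_i$ to $\xi_{p+i}$. Given $\xi$ we write $g=g_\xi$ and $\varepsilon=(-1)^b$, $b\in\{0,1\}$, for its sign. We put $\varepsilon^*x=\varepsilon x+b\,\partial PHx$ and $\varepsilon^*s=\varepsilon s+b\,PH\partial s$.

An \emph{action} of $\Sym_\Box(n)$ on $C$ is a right action of $\Sym(n)$ by morphisms, together with elements $\gr{x,\xi}\in C_1$, $x\in C_0$, such that
\begin{itemize}
\item[(S1)] $\gr{x+y,\xi}=\gr{x,\xi}+\gr{y,\xi}+P(-xg+\varepsilon x|yg)$,\\
$\varepsilon^*x=xg+\partial\gr{x,\xi}$, \quad $\varepsilon^*s=sg+\gr{\partial s,\xi}$;
\item[(S2)] $\gr{x,\zeta\xi}=\gr{xg_\zeta,\xi}+\gr{\varepsilon^*x,\zeta}$;
\item[(S3)] $\gr{x,\omega}=P(x|x)$.
\end{itemize}
We set $x[\xi]=\gr{x,\xi}-b\,PHx$. Let $\tau_{p,q}\colon S^p\wedge S^q\to S^q\wedge S^p$ be the block permutation.

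\begin{defn}
An \emph{$E_\infty$-quadratic pair algebra} is a quadratic pair algebra $B$ with actions of $\Sym_\Box(n)$ on $B_n$ and maps $\cu\colon B_{p,0}\times B_{q,0}\to B_{p+q,1}$ satisfying the laws below. Here $x,s$ have degree $p$, $y,y'$ have degree $q$, $z$ has degree $r$, $\tau=\tau_{p,q}$ and $\vartheta=1_p\times\tau_{q,r}$.
\begin{itemize}
\item[(E1)] The products and $\cu$ are $\Sym(p)\times\Sym(q)$-equivariant, on level $ee$ in each tensor factor separately, and $x\cdot(y[\xi])=(x\cdot y)[S^p\wedge\xi]$.
\item[(E2)] $(y\cdot x)\tau+\partial(x\cu y)=x\cdot y+\partial P(Hy\cdot THx)\tau$,\\
$(y\cdot s)\tau+\partial s\cu y=s\cdot y+P(Hy\cdot TH\partial s)\tau$.
\item[(E3)] $(y\cu x)\tau+x\cu y=-P(THx\cdot Hy)+P(Hy\cdot THx)\tau$.
\item[(E4)] $x\cu(y+y')=x\cu y+x\cu y'+P(\partial(x\cu y)|(y'\cdot x)\tau)$.
\item[(E5)] $(x\cdot y)\cu z=((x\cu z)\cdot y)\vartheta+x\cdot(y\cu z)$\\
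\hspace*{2em}${}+P((\partial(x\cu z)|(z\cdot x)\tau_{p,r})\cdot Hy)\vartheta$\\
\hspace*{2em}${}+P(Hz\cdot(x|x)\cdot THy)\tau_{p+q,r}-P((x|x)\cdot Hz\cdot THy)\vartheta$.
\end{itemize}
Fix a lift $\hat\tau\in\Sym_\Box(4n)$ of $\tau_{2n,2n}$. The \emph{cup-one square} of a class in $h_0B_{2n}$ is defined, using any representative $x$, as
\begin{equation}\label{sq}
-(x\cdot x)[\hat\tau]+x\cu x-P(Hx\cdot THx)\tau_{2n,2n}\in h_1B_{4n}.
\end{equation}
\end{defn}

Let $R$ be a fibrant replacement, among all ring spectra, of a commutative ring spectrum. For $e\in\Omega^pR_0$ and $f\in\Omega^qR_0$ commutativity provides a path $c(e,f)$ from $(fe)\tau_{p,q}$ to $ef$, see Lemma \ref{paths}. The lift $\hat\tau$ determines a stable homotopy from $\tau_{2n,2n}$ to the identity of $S^{4n}$. The \emph{topological cup-one square} of the class of $e\in\Omega^{2n}R_0$ is the loop at $ee$ which runs backwards along $(ee)\hat\tau$ and returns along $c(e,e)$, translated to the base point.

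\begin{thm}[{\cite[Theorem 9.12]{BM}}]\label{comm}
On connective commutative ring spectra the functor of Theorem \ref{main} lifts to $E_\infty$-quadratic pair algebras, in such a way that algebraic and topological cup-one squares agree.
\end{thm}

The proof occupies Section \ref{s7}.

\section{Quadratic pair modules from relative homotopy groups}\label{s4}

A \emph{pair} is a pointed map $u\colon\Sigma E\to Y_0$, where $E$ is a pointed set and $Y$ is a spectrum. A \emph{morphism} $(f,g)\colon u\to u'$ consists of an arbitrary pointed map $f\colon\Sigma E\to\Sigma E'$ and a map of spectra $g\colon Y\to Y'$ with $g_0u=u'f$. The \emph{free pair} $F(E)$ has $Y=\Sigma^\infty\Sigma E$ and $u=1$. A morphism $F(E)\to u'$ is just a family of loops in $\Sigma E'$ indexed by $E-\{*\}$.

Taking relative homotopy groups of the maps $\Sigma E\to\Omega^kY_k$, we define
\[
\partial\colon G(u)=\operatorname*{colim}_k\pi_2(\Omega^kY_k,\Sigma E)\To\pi_1\Sigma E=\gr E.
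\]
This is a crossed module \cite{W}: the group $\gr E$ acts on $G(u)$ with $\partial(t^x)=-x+\partial t+x$ and $t^{\partial s}=-s+t+s$. It is functorial in $u$, and morphisms which are homotopic through morphisms induce the same map. Since $\pi_2\Sigma E=0$ there is a natural exact sequence
\begin{equation}\label{exact}
0\To\hp_2Y\To G(u)\overset{\partial}\To\gr E\To\hp_1Y.
\end{equation}

Let $x,y$ be loops in $\Sigma E$. A homotopy of loops $\gamma\colon ux\simeq uy$ in $\Omega^kY_k$ defines an element $[\gamma]\in G(u)$ with boundary $-x+y$, and concatenation of homotopies corresponds to addition. Every element has the form $[\gamma]$ with $x$ constant. If $(f,g)$ and $(f',g')$ are morphisms $u\to u'$, and $h\colon g\simeq g'$ is any homotopy of maps of spectra, then
\begin{equation}\label{square}
g'_*t=g_*t+[huy]\qquad\text{for }t=[\gamma],\quad\gamma\colon0\simeq uy.
\end{equation}
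Indeed, applying $h$ to $\gamma$ gives a square of loops with one constant side, and the other three sides are $g\gamma$, $huy$ and $g'\gamma$.

\begin{lem}\label{detect}
An element of $G(\bigvee_iu_i)$ is determined by its boundary and its projections to the groups $G(u_i)$.
\end{lem}

\begin{proof}
By (\ref{exact}) and (F1) the kernel of $\partial$ is $\bigoplus_i\hp_2Y_i$.
\end{proof}

Consider the free pair $F(a,b)=F(a)\vee F(b)$ on two letters. By (\ref{exact}) the commutator $[a,b]$ is the boundary of some element. The two projections of this element have zero boundary, and we subtract them from it. We obtain an element $\kappa$ with $\partial\kappa=[a,b]$ and zero projections, which is unique by the lemma. For any pair $u$ and $x,y\in\gr E$ let
\[
\{x,y\}\in G(u)
\]
be the image of $\kappa$ under $(x,y)\colon F(a,b)\to u$. This bracket is natural for all morphisms of pairs. It satisfies $\partial\{x,y\}=[x,y]$ and $\{x,0\}=0=\{0,x\}$. Moreover
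\begin{equation}\label{bracket}
\{x,y\}+\{y,x\}=0,\qquad\{x,y+z\}=\{x,z\}+\{x,y\}^z,\qquad t^x=t+\{\partial t,x\}.
\end{equation}
By naturality it suffices to check these equations in $F(x,y)$, $F(x,y,z)$ and $u\vee F(x)$ respectively, with $x,y,z$ new letters. There both sides have the same boundary and the same projections, so Lemma \ref{detect} applies.

\begin{prop}\label{C}
Let $K(u)\subset G(u)$ be the subgroup generated by all $\{[x,y],z\}$. There is a quadratic pair module $C(u)$ with basis $E$, with $C_1=G(u)/K(u)$ and $P(x|y)=\{x,y\}$. Its boundary has the same kernel and cokernel as that of $G(u)$. A morphism $(f,g)$ preserves $\partial$ and $P$, acting by $f_*\otimes f_*$ on level $ee$. It also preserves $H$ if $f$ is the suspension of a map of sets.
\end{prop}

\begin{proof}
By the third equation in (\ref{bracket}) the subgroup $K(u)$ is $\gr E$-invariant, hence normal. Its boundary is the kernel of $\gr E\to\gr E_\nil$. For the claim on kernel and cokernel we must therefore show that $\partial$ is injective on $K(u)$.

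The morphism $F(E)\to u$ is the identity on $\gr E$ and is onto on $K$, so we may assume $u=F(E)=\bigvee_eF(e)$. The projections of an element of $K(u)$ lie in the groups $K(F(e))$, and these vanish because a free group on one letter is abelian. Lemma \ref{detect} now gives injectivity.

Modulo $K(u)$ all brackets are $\gr E$-invariant, hence central. By (\ref{bracket}) they are then antisymmetric and bilinear. So $P$ is well defined and $PT=P$, that is, $PH\partial P=2P$. Finally $P(\partial s|\partial t)=-s+s^{\partial t}=[s,t]$. The remaining assertions are clear.
\end{proof}

As the kernel is unchanged, Lemma \ref{detect} also holds for $C_1$.

\begin{lem}\label{eta}
The element $\{x,x\}\in\hp_2Y$ is $\eta$ times the image of $x$ in $\hp_1Y$.
\end{lem}

\begin{proof}
It suffices to treat $x=a$ in $F(a)$. Let $U=S^1\times S^1$ and consider the pair $S^1\vee S^1\subset U$ with spectrum $\Sigma^\infty U$. The $2$-cell gives an element $\chi$ with boundary $[a,b]$, so $\delta=-\{a,b\}+\chi$ lies in $\pi_2^sU$.

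The two projections and the multiplication $U\to S^1$ define morphisms to $F(a)$. They kill $\chi$, since $\pi_2(S^1,S^1)=0$, so they send $\delta$ to $0$, $0$ and $-\{a,a\}$. The collapse $U\to S^2$ kills $\{a,b\}$ and sends $\delta$ to a generator of $\pi^s_2S^2$. By the stable splitting $U\simeq S^1\vee S^1\vee S^2$, the element $\pm\delta$ is thus the class of the canonical map $S^3=S^1*S^1\to\Sigma U$. Hence $\pm\{a,a\}$ is the Hopf construction on the multiplication of $S^1$, which is $\eta$.
\end{proof}

\section{Products by composition}\label{s5}

A \emph{marked spectrum} $(X,E)$ is a spectrum with a pointed map $E\to X_0$ from a pointed set. Suspension gives a pair $u\colon\Sigma E\to(\Sigma X)_0$, and we put $C(X,E)=C(u)$. This is a functor to quadratic pair modules. By (\ref{exact}) and (F1), $h_1C(X,E)=\hp_1X$, and $h_0C(X,E)$ is the subgroup of $\hp_0X$ generated by $E$. A path $\gamma$ in $X_0$ from $e\in E$ to $e'\in E$ suspends to a homotopy of loops, and so gives an element $[\gamma]\in C_1$ with boundary $-e+e'$. For a loop at the base point this is its class in $\hp_1X$.

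A \emph{pairing} of marked spectra $(X,E)\wedge(Y,E')\to(Z,E'')$ consists of compatible maps $\mu\colon X\wedge Y\to Z$ and $E\wedge E'\to E''$. The latter extends to a bilinear product on free abelian groups, and factorwise to their tensor squares. This is the product on level $ee$.

A loop $x\colon S^1\to S^1\wedge E$ gives a map
\[
\lambda_x\colon\Sigma Y=S^1\wedge Y\xrightarrow{x\wedge1}S^1\wedge E\wedge Y\xrightarrow{1\wedge\mu}\Sigma Z,
\]
and in the same way a map $\Sigma E'\to\Sigma E''$. Together they form a morphism of pairs, whose homotopy class depends only on $x\in\gr E$. For $e\in E'$ let $\rho_e\colon(X,E)\to(Z,E'')$ be right multiplication by $e$. We define
\[
x\cdot y=(\lambda_x)_*y,\qquad x\cdot t=(\lambda_x)_*t,\qquad s\cdot e=(\rho_e)_*s,
\]
and extend $s\cdot e$ to a homomorphism $y\mapsto s\cdot y$ on $\gr{E'}_\nil$. Notice that $x\cdot e=(\rho_e)_*x$. In particular $x\cdot y$ induces the bilinear product on abelianizations.

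\begin{prop}\label{prod}
If $X$ and $Z$ are $\Omega$-spectra, these formulas define a product $C(X,E)\times C(Y,E')\to C(Z,E'')$, which is natural in the pairing.
\end{prop}

\begin{proof}
Naturality is clear from the definitions. At first we let $x,x'$ range over the free group $\gr E$.

\emph{Laws} (A1), (A3), (A4). The law (A1) holds by definition. Two of the equations in (A3) say that $(\lambda_x)_*$ preserves $\partial$ and $P$. The other two are additive in $y$, and for $y=e$ they say the same of $(\rho_e)_*$. The second equation in (A4) is clear, and the third says that the interchange of tensor factors $1-H\partial P$ is multiplicative. By the second, $H(x\cdot y)-(x|x)\cdot Hy$ is additive in $y$. At $y=e$ its value is $Hx\cdot\Delta e$, since $(\rho_e)_*$ preserves $H$. This proves the first.

\emph{Law} (A2). Let $\phi,\psi\colon\gr{E'}_\nil\to C_1$ be homomorphisms, where $C$ has a basis. Then
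\begin{equation}\label{sum}
y\longmapsto\phi y+\psi y+P((\partial\phi\otimes\partial\psi)Hy)
\end{equation}
is a homomorphism. Indeed, on $y+y'$ the commutator $[\phi y',\psi y]=-P(\partial\phi y'\otimes\partial\psi y)$ cancels the cross effect of the last term. So (\ref{sum}) is the homomorphism extending $e\mapsto\phi e+\psi e$. The same holds for homomorphisms to $C_0$, with last term $\partial P((\phi\otimes\psi)Hy)$. This proves the first two equations, since $(\rho_e)_*$ is additive.

For the third, let $u$ be the pair $\Sigma E'\to(\Sigma Y)_0$. Let $i,i'\colon u\to u\vee u$ be the inclusions, and let $\nu\colon u\to u\vee u$ be the pinch map of the suspension coordinate. We claim that
\[
\nu_*t=i_*t+i'_*t+P((i_*\otimes i'_*)H\partial t).
\]
The boundaries agree by the previous paragraph, because $\nu_*e=i_*e+i'_*e$. Both projections send both sides to $t$. So the claim follows from Lemma \ref{detect}. Now apply $(\lambda_x,\lambda_{x'})$ and use $(\lambda_x,\lambda_{x'})\nu=\lambda_{x+x'}$.

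\emph{Passage to $\gr E_\nil$.} From $PT=P$ we get $P((x|x')\cdot Ta)=P((x'|x)\cdot a)$. Hence (A2) shows that
\begin{equation}\label{circ}
x\circ y=x\cdot y-\partial P(Hx\cdot THy),\qquad x\circ t=x\cdot t-P(Hx\cdot TH\partial t)
\end{equation}
are additive in $x$. They take values in groups of class $2$, so they depend only on the image of $x$ in $\gr E_\nil$. The same is then true of $x\cdot y$ and $x\cdot t$.

\emph{Law} (A5). The maps $j$ in (\ref{j}) for $X$ and $Z$ induce isomorphisms on $G$ and $C$, by (\ref{exact}). As $\sh X$ is an $\Omega$-spectrum, $j_*s=[\alpha]$ for a homotopy $\alpha\colon0\simeq jux$ of loops in the space $X_1$, where $x$ represents $\partial s$. The pairing restricts to a map of spectra $X_1\wedge Y\to\sh Z$. Composing it with $\alpha\wedge1$ gives a homotopy
\[
h\colon0\simeq j\lambda_x\colon\Sigma Y\To\sh Z.
\]
By (\ref{square}) we have $j_*(\partial s\cdot t)=[huy]$ for a loop $y$ representing $\partial t$. Since $h$ starts at the trivial map, $[huy]$ is additive in the loop $y$. For $y=e\in E'$ it equals $[\alpha e]=j_*(s\cdot e)$. Therefore $j_*(\partial s\cdot t)=j_*(s\cdot\partial t)$, and $j_*$ is injective.
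\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mod}}\label{s6}

Let $L$ be a functorial fibrant replacement of ring spectra. We replace $R$ by $LR$. We replace a module $N$ by a functorial fibrant replacement of $N^c\wedge_RLR$, where $N^c$ is a functorial cofibrant replacement. By (F2) this changes neither homotopy groups nor Toda brackets. So assume that $R$ and $N$ are $\Omega$-spectra. For Theorem \ref{main} read $N=R$ in what follows.

Mark $\Omega^nN$ by the set $E_n$ of all points of $\Omega^nN_0$, and define
\[
\pi_{n,*}N=C(\Omega^nN,E_n).
\]
Proposition \ref{prod} applied to (\ref{pairing}) gives natural products satisfying (A1)--(A5).

\emph{Associativity and unit.} Associativity of (\ref{pairing}) gives, on the level of maps,
\[
\lambda_x\lambda_y=\lambda_{x\cdot y},\qquad(\Sigma\rho_e)\lambda_x=\lambda_x(\Sigma\rho_e),\qquad\rho_{e'}\rho_e=\rho_{ee'},
\]
where $x\cdot y$ is the loop $\lambda_xy$. The first equation shows that $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ for $z$ of level $0$ or $1$. The second gives $(x\cdot t)\cdot y=x\cdot(t\cdot y)$, as both sides are additive in $y$. The third gives $(s\cdot x)\cdot y=s\cdot(x\cdot y)$: both sides are additive in $y$, and for a generator $y$ they are additive in $x$. The unit point $1\in R_0$ has $H(1)=0$, and $\lambda_1$, $\rho_1$ are identities. On level $ee$ associativity and the unit laws are clear. Thus $\pi_{*,*}R$ is a quadratic pair algebra and $\pi_{*,*}N$ is a module over it, functorially.

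\emph{Homology.} Since $E_n\to\pi_nN$ is onto, we have $h_0\pi_{n,*}N=\pi_nN$ and $h_1\pi_{n,*}N=\pi_1\Omega^nN_0=\pi_{1+n}N$. Every class in $h_0$ is represented by a generator $e$, and a generator acts on either side through the map of spectra which multiplies by it. So the products on homology are those of homotopy groups, except that multiplication of a loop on the left by $e$ of degree $p$ moves the loop coordinate past $S^p$. This contributes the required sign $(-1)^p$. The $k$-invariant is given by Lemma \ref{eta}.

\emph{Massey products.} First fix generators $\bar a,\bar b,\bar c$ as representatives. Every element of $h_1$ is the class of a loop. So the elements $s,t$ with boundaries $\bar a\bar b$, $\bar b\bar c$ are exactly the classes $[\beta]$, $[\gamma]$ of paths as in (\ref{toda}). The element
\[
-s\cdot\bar c+\bar a\cdot t=-[\beta\bar c]+[\bar a\gamma]
\]
is central, hence equal to its conjugate $[\bar a\gamma]-[\beta\bar c]$. This is the class of the loop (\ref{toda}). Thus generators produce exactly the Toda bracket.

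Other representatives produce the same elements. If one representative is changed by adding $\partial v$ on the right, add the following on the right of $s$ and $t$:
\[
\begin{array}{c|c|c}
\text{changed}&\text{added to }s&\text{added to }t\\ \hline
\bar a&v\cdot\bar b+P((\partial v|\bar a)\cdot H\bar b)&0\\
\bar b&\bar a\cdot v&v\cdot\bar c+P((\partial v|\bar b)\cdot H\bar c)\\
\bar c&0&\bar b\cdot v
\end{array}
\]
By (A1)--(A5) the new elements have the right boundaries, and $s\cdot\bar c$ and $\bar a\cdot t$ both gain the same summand on the right, namely
\[
v\cdot\bar b\cdot\bar c+P((\partial v|\bar a)\cdot H(\bar b\cdot\bar c)),\quad
\bar a\cdot v\cdot\bar c+P((\bar a\cdot\partial v|\bar a\cdot\bar b)\cdot H\bar c),\quad
\bar a\cdot\bar b\cdot v,
\]
respectively. The central element $-s\cdot\bar c+\bar a\cdot t$ is therefore unchanged. This proves both theorems.\qed

\begin{rem}
Suppose that $\eta$ vanishes in $\pi_1R$. Then $P$ factors through $\Lambda^2\Z[E_n]$, on which $H\partial P$ is injective. So dividing out the images of $P$ and $\partial P$ preserves homology and Massey products. This gives the additive form of the main theorem, \cite[Theorem 2.7]{BM}.
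\end{rem}

\section{Proof of Theorem \ref{comm}}\label{s7}

Let $Q$ be a commutative ring spectrum, $R=LQ$ and $B=\pi_{*,*}Q$. We shall reduce each law to the case of generators by means of algebraic tracks, as defined in \cite{BM2}.

Let $C$ have a basis and let $f\colon\gr E_\nil\to C_0$ be a homomorphism. A \emph{track starting at $f$} is a function $D\colon\gr E_\nil\to C_1$ with
\[
D(x+y)=(Dx)^{fy}+Dy,\qquad\text{where }s^z=s+P(\partial s|z).
\]
We write $D\colon f\Rightarrow f'$, where $f'=f+\partial D$. The rule $t^{\partial s}=-s+t+s$ shows that $f'$ is a homomorphism, and that the sum of tracks $f\Rightarrow f'\Rightarrow f''$ is a track. It also shows that $\phi+D$ is a homomorphism whenever $\phi$ is a homomorphism with $\partial\phi=f$.

\begin{lem}\label{tracks}
\begin{enumerate}
\item Every pointed map $E\to C_1$ extends uniquely to a track starting at $f$.
\item A track $D\colon f\Rightarrow f'$ satisfies $D(x+\partial Pa)=Dx+P((f'\otimes f')a-(f\otimes f)a)$.
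\item In the situation of (\ref{square}), $D_hx=[hux]$ is a track $f_*\Rightarrow f'_*$, and $g'_*t=g_*t+D_h\partial t$.
\end{enumerate}
\end{lem}

\begin{proof}
A track is the same as a homomorphism $(f,D)$ to $C_0\ltimes C_1$. This group has class $2$, since $\partial P(C_{ee})\times P(C_{ee})$ is central with abelian quotient. This proves (1). By bilinearity the commutator of $(z,s)$ and $(z',s')$ has second component $P(z+\partial s|z'+\partial s')-P(z|z')$, which gives (2). For (3), perform the homotopy $hu(x+y)$ first on $x$ and then on $y$. This gives $[hu(x+y)]=[hux]^{f_*y}+[huy]$. So $(f_*,D_h)$ is a homomorphism on $\gr E$, and it factors through $\gr E_\nil$. The last equation is (\ref{square}).
\end{proof}

\subsection*{The action of the symmetric track groups}
The group $\Sym(n)$ acts on $(\Omega^nR,E_n)$ by precomposition. The products are equivariant by naturality, and on level $ee$ by their factorwise definition. For $n\le1$ the bracket is prescribed by $\gr{x,1}=0$ and (S3), and (S1), (S2) follow from the antisymmetry of $P$.

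Let $n\ge2$. We use the pin representation of \cite{BM2}. Let $\Pin(1+n)$ be the group generated by the unit vectors in the Clifford algebra on an orthonormal basis $v_0,\dots,v_n$, with $v_i^2=1$. It acts on $S^1\wedge S^n$, unit vectors acting as reflections, and its two components are simply connected. The elements $-1$ and $(v_i-v_{i+1})/\sqrt2$ satisfy the relations of $\omega$ and $\xi_i$. So $\Sym_\Box(n)$ maps to $\Pin(1+n)$, with $\xi$ acting as $1\wedge g_\xi$. There is a path $\gamma_\xi$ from $\xi$ to $v_0^b$, unique up to homotopy.

Any path $\gamma$ in $\Pin(1+n)$ gives a homotopy of maps
\[
h^\gamma\colon\Sigma\Omega^nR\To\Omega^n\Sigma R,\qquad\theta\wedge\phi\longmapsto\bigl(w\mapsto(1\wedge\phi)\gamma(\theta\wedge w)\bigr).
\]
The value of this formula at $1\in\Pin(1+n)$ is the assembly map, which is a $\hp_*$-isomorphism by (F1). We use it to identify $B_n$ with the quadratic pair module of the pair $\Sigma E_n\to(\Omega^n\Sigma R)_0$. Then $h^{\gamma_\xi}$ runs from the action of $g$ to $\lambda_\varepsilon$, where $-1\in B_{0,0}$ is represented by the reflection of $S^1$. By (A2) we have $(\lambda_\varepsilon)_*=\varepsilon^*$.

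Let $\gr{-,\xi}$ be the track of $h^{\gamma_\xi}$. Then (S1) is Lemma \ref{tracks}(3). The law (S2) holds because $\gamma_{\zeta\xi}$ is homotopic to $\zeta\gamma_\xi$ followed by $\gamma_\zeta v_0^b$. Both sides of (S3) are additive in $x$. On a generator $e$ both equal $e\eta$, by Lemma \ref{eta} and because $\gamma_\omega$ covers the generator of $\pi_1SO(1+n)$, whose image under the $J$-homomorphism is $\eta$.

We now check that $x\cdot(y[\xi])=(x\cdot y)[S^p\wedge\xi]$. Left multiplication by a generator preserves $H$ and carries $h^{\gamma_\xi}$ to $h^{\gamma_{S^p\wedge\xi}}$, so the equation holds for $x\in E_p$; if $y$ has degree at most $1$ use (S3) instead. Consider the operators $\ell=g\otimes g-\varepsilon(1\otimes g)+b$ and $d=\varepsilon-g\otimes g$ on level $ee$. By (S1),
\begin{gather*}
(z+z')[\xi]=z[\xi]+z'[\xi]+P((z'|z)\ell),\qquad(\partial Pa)[\xi]=P(ad),\\
H\partial(y[\xi])=H(-yg+\varepsilon y)=(y|y)\ell+(Hy)d.
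\end{gather*}
Together with (A2) these show that both sides of our equation, as functions $\Phi$ of $x$, satisfy
\[
\Phi(x+x')=\Phi x+\Phi x'+P\bigl((x'|x)\cdot((y|y)\ell+(Hy)d)\bigr).
\]
Hence they agree for all $x$.

\subsection*{The cup-one product}
The next lemma is a variant of the lifting argument in \cite[Section 16]{BM}.

\begin{lem}\label{paths}
There are homotopy classes of paths $c(e,f)$ from $(fe)\tau_{p,q}$ to $ef$, for $e\in E_p$ and $f\in E_q$, natural in $Q$ and $\Sym(p)\times\Sym(q)$-equivariant. They are constant if $e$ or $f$ is the base point. Moreover:
\begin{enumerate}
\item $c(f,e)\tau_{p,q}$ is the reverse of $c(e,f)$;
\item for $e'\in E_r$, the path $c(ef,e')$ is $(c(e,e')f)\vartheta$ followed by $e\,c(f,e')$;
\item for fixed $f$, the track $D$ starting at $x\mapsto(f\cdot x)\tau_{p,q}$ with $De=[c(e,f)]$ satisfies $(f\cdot s)\tau_{p,q}+D\partial s=s\cdot f$.
\end{enumerate}
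\end{lem}

\begin{proof}
Apply a functorial cofibrant replacement of ring spectra to $Q\to R$, obtaining $V\to W$. By (F3) the restriction $\operatorname{Map}(W^{\wedge k},R)\to\operatorname{Map}(V^{\wedge k},R)$ is a weak equivalence. The $k!$ multiplications $W^{\wedge k}\to R$ agree on $V^{\wedge k}$, since $Q$ is commutative. So any two of them are joined by a unique class of homotopies which restricts to the constant class on $V^{\wedge k}$.

For $k=2$ call this class $c$. Evaluate it on lifts of $e,f$ to $\Omega^pW_0$, $\Omega^qW_0$ to get $c(e,f)$. The choice of lifts is immaterial, because $W_0\to R_0$ is a trivial fibration. This also gives equivariance and the statement on base points. Naturality, (1) and (2) follow from uniqueness for $k=2,3$. For (3), lift the marking $E_p$ to $\Omega^pW$, so that $C(\Omega^pW,E_p)\cong B_p$. Then apply Lemma \ref{tracks}(3) to the homotopy of maps $\Omega^pW\to\Omega^{p+q}R$ given by $c$ and a lift of $f$.
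\end{proof}

By the same uniqueness, a commuting homotopy on $R\wedge R$ which is constant on $Q\wedge Q$, as used in \cite{BM}, yields the same paths.

The products on levels $0$ and $ee$ in Section \ref{s5}, and their laws, involve only the map of sets $E\wedge E'\to E''$. When this map is the identity we denote them by $\wedge$; they are associative and natural. Let $\sigma$ be the interchange of smash factors. The expression $\sigma(x\wedge y)$ is additive in $y$, and so agrees with $y\circ x$ from (\ref{circ}):
\begin{equation}\label{swap}
\sigma(x\wedge y)=y\wedge x-\partial P(Hy\wedge THx).
\end{equation}
Define $m,m'\colon E_p\wedge E_q\to E_{p+q}$ by $m(e\wedge f)=ef$ and $m'(e\wedge f)=(fe)\tau$. Let $\alpha\colon m'\Rightarrow m$ be the track with $\alpha(e\wedge f)=[c(e,f)]$, and put
\[
x\cu y=\alpha(x\wedge y).
\]
This is natural in $Q$ and equivariant, which completes (E1).

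We have $m(x\wedge y)=x\cdot y$, and $m'(x\wedge y)=(y\circ x)\tau$ by (\ref{swap}). So (E4) and the first equation of (E2) hold because $\alpha$ is a track. The second equation of (E2) reads $(y\circ s)\tau+\partial s\cu y=s\cdot y$. Both sides are homomorphisms in $y$, and they agree on generators by Lemma \ref{paths}(3).

The track $w\mapsto(\alpha\sigma w)\tau+\alpha w$ vanishes on generators by Lemma \ref{paths}(1), so it is zero. By (\ref{swap}) and Lemma \ref{tracks}(2),
\[
(\alpha\sigma(x\wedge y))\tau=(y\cu x)\tau-P(Hy\cdot THx)\tau+P(THx\cdot Hy).
\]
This proves (E3).

For (E5) let $\alpha_L\colon m(1\wedge m')\Rightarrow m(1\wedge m)$ and $\alpha_R\colon m(m'\wedge1)\Rightarrow m(m\wedge1)$ be the tracks given on generators by $\alpha_L(e\wedge w)=e\cdot\alpha w$ and $\alpha_R(w\wedge f)=\alpha w\cdot f$. We claim that for all $x,w,y$
\begin{equation}\label{whisker}
\alpha_L(x\wedge w)=x\cdot\alpha w,\qquad\alpha_R(w\wedge y)=\alpha w\cdot y+P((\partial\alpha w|m'w)\cdot Hy).
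\end{equation}
In the first equation both sides are tracks in $w$, so let $w$ be a generator. Then $H\partial\alpha w=H(-m'w+mw)=-(m'w|\partial\alpha w)$, and (A2) becomes
\[
(x+x')\cdot\alpha w=x\cdot\alpha w+x'\cdot\alpha w+P(x\cdot\partial\alpha w|x'\cdot m'w).
\]
So both sides are tracks in $x$, and they agree on generators. In the second equation both sides are tracks in $y$, and for a generator $y$ both are tracks in $w$. This proves (\ref{whisker}).

By Lemma \ref{paths}(2) the tracks $\alpha(m\wedge1)$ and $(\alpha_R(1\wedge\sigma))\vartheta+\alpha_L$ agree on generators. Evaluating them at $x\wedge y\wedge z$ and using (\ref{swap}) and (A3), we get
\[
(x\cdot y)\cu z=\alpha_R\bigl((x\wedge z)\wedge y-\partial Pa\bigr)\vartheta+\alpha_L(x\wedge(y\wedge z)),
\]
where $a=(x|x)\wedge Hz\wedge THy$. Now (\ref{whisker}) gives the first three terms of (E5). Lemma \ref{tracks}(2) applied to $-\partial Pa$ gives the last two, since $(\tau_{p,r}\times1_q)\vartheta=\tau_{p+q,r}$.

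Finally, represent a class of degree $2n$ by a generator $e$. Then $He=0$, and (\ref{sq}) equals $-\gr{ee,\hat\tau}+[c(e,e)]$. For $n\geq1$ the path $\gamma_{\hat\tau}$ can be taken in $\operatorname{Spin}(4n)$. It is then the homotopy from $\tau_{2n,2n}$ to the identity determined by $\hat\tau$, and $\gr{ee,\hat\tau}$ is the class of the path $(ee)\hat\tau$. For $n=0$ the lifts $1,\omega$ stand for the stable loops $0,\eta$, and the same holds by (S3). So (\ref{sq}) is the class of the loop defining the topological cup-one square.\qed

\end{document}
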